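\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}

\newcommand{\mtr}{T_{X\to Y}}
\newcommand{\str}{\overline{T}_{X\to Y}}
\newcommand{\sC}{\overline{C}_Y}
\newcommand{\cg}{\tilde{\sigma}_Y}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Thermodynamic cost of nearly sufficient statistics:\\ the tight trade-off between sensory capacity and efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The present state of a sensor is a sufficient statistic when its past adds no information about the signal. It is known that the sensory capacity then equals one, and that the information-thermodynamic efficiency is then at most one-half. For capacities below one, a trade-off between the two has been known only for stationary linear models. We determine the whole attainable region of the single-step sensory capacity and the efficiency for bipartite jump processes with a given maximal thermodynamic force. The bound holds at every instant, with or without feedback, and a four-state model attains it. It shows that the limit of one-half is fragile: a capacity $1-\epsilon$ is compatible with any fixed efficiency between one-half and one, and the force that this requires grows as $\ln(1/\epsilon)$. The weak-force form of the bound holds for nonlinear Langevin sensors of any dimension. For the multi-step capacity, we prove a trade-off that involves the relaxation rate of the signal, and we show that no parameter-free trade-off exists even for Langevin sensors. We apply the results to transient sensory adaptation, which settles a problem posed by Matsumoto and Sagawa.
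\end{abstract}

\maketitle

\section{Introduction}

Information thermodynamics relates the information that a fluctuating system acquires to the energy that it dissipates~\cite{Parrondo}. For a sensor that follows a signal continuously, the entropy production is at least the learning rate, and their ratio defines an efficiency $\eta_Y\leq 1$~\cite{Allahverdyan,Hartich2014,HorowitzEsposito,Barato2014}. A second figure of merit is the sensory capacity, the learning rate divided by the transfer entropy~\cite{Hartich2016}. It has a multi-step version $C_Y$ and a single-step version $\sC\leq C_Y$.

The sensory capacity is tied to the notion of a sufficient statistic. It equals one for the Kalman filter~\cite{HorowitzSandberg}. Matsumoto and Sagawa~\cite{MS} proved that $C_Y=\sC=1$ on any continuous-time bipartite network (CBN) in which the latest state of the sensor is a sufficient statistic. Hartich, Barato, and Seifert~\cite{Hartich2016} had shown that $C_Y=1$ implies $\eta_Y\leq 1/2$. Exact sufficiency therefore has an energetic price.

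These general results concern the single point $C_Y=1$, whereas a real sensor is at best nearly sufficient. Away from this point, relations between the capacities and $\eta_Y$ are, to our knowledge, available only for stationary linear Langevin systems with two variables~\cite{Hartich2016,phd,MS}. Even for these systems, the non-stationary case was left open in Ref.~\cite{MS}. Later work extended the informational quantities to non-bipartite dynamics~\cite{Chetrite}, and bounded the learning rate or the efficiency by the Fisher information, current fluctuations, or kinetic quantities~\cite{Otsubo,Tanogami,EffBounds,MSD}. Those bounds do not involve the sensory capacity.

Here we find the trade-off for general CBNs. Our main result is an inequality for jump processes that bounds $\sC$ in terms of $\eta_Y$ and the largest thermodynamic force on the sensor. Every pair $(\eta_Y,\sC)$ that it allows is realized by a stationary system, so it cannot be improved. For Langevin sensors, we show that $\sC\leq4\eta_Y(1-\eta_Y)$ whenever $\eta_Y\geq1/2$, with no assumption of linearity or stationarity.

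We then turn to the multi-step capacity. For jump processes, we prove a quantitative converse of the theorem of Ref.~\cite{MS} and use it to obtain a trade-off for $C_Y<1$. We also construct Langevin sensors for which $C_Y$ and $\eta_Y$ tend to one together.

Section~\ref{sec:set} fixes the notation and recalls the earlier results. Section~\ref{sec:main} contains the tight trade-off for $\sC$, and Sec.~\ref{sec:multi} treats $C_Y$. Section~\ref{sec:adapt} deals with transient adaptation in {\it E. coli}, and Sec.~\ref{sec:conc} concludes. Appendixes~\ref{app:tel} and \ref{app:lin} work out the two Langevin examples.

\section{Setup}\label{sec:set}

A CBN is a Markov process $(x_t,y_t)$ whose two components neither jump together nor share noise. We call $X$ the signal and $Y$ the sensor. The dynamics may depend on time, and $Y$ may act back on $X$. All variables are even under time reversal, and $k_{\rm B}=1$. We write $p(x,y)$ for the distribution at time $t$ and assume that it is positive.

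Following Ref.~\cite{MS}, we define the learning rate, the single-step transfer entropy (s-TE), and the multi-step transfer entropy (m-TE) by
\begin{align}
l_Y&:=[I(X_t:Y_{t+dt})-I(X_t:Y_t)]/dt,\\
\str&:=I(X_t:Y_{t+dt}|Y_t)/dt,\\
\mtr&:=I(X_t:Y_{t+dt}|Y_0^t)/dt,
\end{align}
where $Y_0^t$ is the trajectory of $Y$ on $[0,t]$ and $dt\to0$. The steady-state value of $\mtr$ means its limit as $t\to\infty$. For $l_Y>0$, the single-step sensory capacity (s-SC), the multi-step sensory capacity (m-SC), and the efficiency are
\begin{equation}
\sC:=\frac{l_Y}{\str},\quad C_Y:=\frac{l_Y}{\mtr},\quad \eta_Y:=\frac{l_Y}{\sigma_Y}.
\end{equation}
Here $\sigma_Y$ is the entropy flow from $Y$ to its bath plus the rate of change of the Shannon entropy of $Y$. We also use the partial entropy production $\Sigma_Y:=\sigma_Y-l_Y$ and the coarse-grained entropy production $\cg\geq0$~\cite{Esposito}. We now recall the standard expressions of these quantities for two classes of CBNs~\cite{Hartich2014,HorowitzEsposito,Hartich2016,Chetrite}.

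The first class consists of jump processes on finite sets. Let $w^x_{yy'}$ be the rate of $(x,y)\to(x,y')$ and $w^y_{xx'}$ that of $(x,y)\to(x',y)$. A rate is positive if and only if the reverse rate is. With $\overline{w}_{yy'}:=\sum_xp(x|y)w^x_{yy'}$,
\begin{align}
l_Y&=\sum_{x,y,y'}p(x,y)w^x_{yy'}\ln\frac{p(x|y')}{p(x|y)},\label{eq:l}\\
\str&=\sum_{x,y,y'}p(x,y)w^x_{yy'}\ln\frac{w^x_{yy'}}{\overline{w}_{yy'}},\label{eq:sT}\\
\sigma_Y&=\sum_{x,y,y'}p(x,y)w^x_{yy'}\ln\frac{p(y)w^x_{yy'}}{p(y')w^x_{y'y}},\\
\cg&=\sum_{y,y'}p(y)\overline{w}_{yy'}\ln\frac{p(y)\overline{w}_{yy'}}{p(y')\overline{w}_{y'y}}.\label{eq:cg}
\end{align}
We let $F$ be any upper bound on the thermodynamic forces~\cite{Schnakenberg} of the allowed transitions of the sensor:
\begin{equation}
\left|\ln\frac{p(x,y)w^x_{yy'}}{p(x,y')w^x_{y'y}}\right|\leq F.\label{eq:F}
\end{equation}

The second class consists of Langevin sensors,
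\begin{equation}
\dot y_t=g(x_t,y_t,t)+\xi_t,\quad \langle\xi_t\xi_{t'}^{\sf T}\rangle=2D\delta(t-t'),
\end{equation}
where $y\in\mathbb{R}^n$ and $D$ is a positive definite matrix that does not depend on the state. The signal may diffuse or jump. We define
\begin{equation}
\nu:=g-D\nabla_y\ln p(x,y),\quad v:=D\nabla_y\ln p(x|y),
\end{equation}
and the inner product $(f,f'):=\langle f^{\sf T}D^{-1}f'\rangle$ with norm $\|\cdot\|$. We write $\overline f$ for the average of $f$ over $p(x|y)$, and $\hat f$ for its average over $p(x_t|y_0^t)$. Then
\begin{gather}
l_Y=(\nu,v),\quad \sigma_Y=(\nu,\nu+v),\quad \cg=\|\overline\nu\|^2,\label{eq:L1}\\
\str=\tfrac14\|g-\overline g\|^2,\quad \mtr=\tfrac14\|g-\hat g\|^2.\label{eq:L2}
\end{gather}
As usual, we assume that $p$ is smooth, that boundary terms vanish, and that these norms are finite.

The state $y_t$ is a sufficient statistic of $x_t$ if $p(x_t|y_0^t)=p(x_t|y_t)$. The known general results are~\cite{MS,Hartich2016}
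\begin{equation}
\text{sufficiency}\ \Rightarrow\ C_Y=\sC=1\ \Rightarrow\ \eta_Y\leq1/2.\label{eq:known}
\end{equation}
For stationary linear systems with scalar $x$ and $y$, Ref.~\cite{MS} also quotes
\begin{equation}
\sC=4\eta_Y(1-\eta_Y),\quad C_Y\leq2\sqrt{\eta_Y(1-\eta_Y)}\label{eq:knownlin}
\end{equation}
from Refs.~\cite{phd} and \cite{Hartich2016}, respectively.

\section{Nearly sufficient statistics}\label{sec:main}

We now determine how efficient a sensor can be when $\sC<1$. The answer is expressed by the function
\begin{align}
G_F(\rho)&:=\frac12\int_1^\rho\left[\frac{\tanh(sF/2)}{\tanh(F/2)}-1\right]ds\notag\\
&=\frac{1-\rho}{2}+\frac{1}{F\tanh(F/2)}\ln\frac{\cosh(\rho F/2)}{\cosh(F/2)},\label{eq:G}
\end{align}
defined for $F>0$ and real $\rho$. Its limit as $F\to0$ is $G_0(\rho):=(\rho-1)^2/4$.

\begin{lem}\label{lem:G}
$G_F(\rho)$ is strictly convex in $\rho$, with minimum $G_F(1)=0$. For each $\rho$, it is non-increasing in $F$.
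\end{lem}
\begin{proof}
The integrand in Eq.~\eqref{eq:G} is strictly increasing in $s$ and vanishes at $s=1$, which gives the first claim. Put $R(s,F):=\tanh(sF/2)/\tanh(F/2)$. Since $R$ is odd in $s$, the part of $G_F$ that depends on $F$ is $\frac12\int_1^{|\rho|}R\,ds$. For $s>0$,
\begin{equation}
F\,\partial_F\ln R=\frac{sF}{\sinh sF}-\frac{F}{\sinh F},
\end{equation}
which has the sign of $1-s$ because $z/\sinh z$ decreases for $z>0$. Hence $\int_1^{|\rho|}\partial_FR\,ds\leq0$, both for $|\rho|\geq1$ and for $|\rho|\leq1$.
\end{proof}

The main inequality bounds the difference $\str-l_Y$, which is also known as the single-step backward transfer entropy~\cite{Ito2016,Chetrite}.

\begin{thm}[Trade-off for jump processes]\label{thm:main}
At any time at which $\Sigma_Y>0$,
\begin{equation}
\str-l_Y\geq\Sigma_Y\,G_F\!\left(\frac{l_Y+\cg}{\Sigma_Y}\right).\label{eq:main}
\end{equation}
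\end{thm}
\begin{proof}
Call a pair $\{y,y'\}$ with $\overline w_{yy'}>0$ a link, and fix an orientation of each link. Its forward and backward fluxes are
\begin{equation}
a_x:=p(x,y)w^x_{yy'},\quad b_x:=p(x,y')w^x_{y'y},
\end{equation}
with totals $A:=\sum_xa_x$ and $B:=\sum_xb_x$. We compare them with
\begin{equation}
a^*_x:=A\,p(x|y'),\quad b^*_x:=B\,p(x|y).
\end{equation}
These would be the fluxes if, given the state after a jump, the state before it carried no information about $x$. Put $\phi_x:=\ln(a_x/b_x)$ and $\psi_x:=\ln(a^*_x/b^*_x)$. Equations~\eqref{eq:l}--\eqref{eq:cg} give
\begin{align}
\str-l_Y&=\sum\left[a_x\ln\frac{a_x}{a_x^*}+b_x\ln\frac{b_x}{b_x^*}\right],\label{eq:p1}\\
\Sigma_Y&=\sum(a_x-b_x)\phi_x,\label{eq:p2}\\
l_Y+\cg&=\sum(a_x-b_x)\psi_x,\label{eq:p3}
\end{align}
where the sums run over all links and all $x$ with $a_x>0$.

Let $n_x:=a_x+b_x$ and $n_x^*:=a^*_x+b^*_x$. Then $a_x$ and $b_x$ are $n_xe^{\pm\phi_x/2}/[2\cosh(\phi_x/2)]$, and the starred fluxes have the same form with $n_x^*$ and $\psi_x$. The summand of Eq.~\eqref{eq:p1} therefore equals $n_x\ln(n_x/n_x^*)+K_x$, where
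\begin{equation}
K_x:=(a_x-b_x)\frac{\phi_x-\psi_x}{2}+n_x\ln\frac{\cosh(\psi_x/2)}{\cosh(\phi_x/2)}.
\end{equation}
On each link, $n_x$ and $n_x^*$ have the same total $A+B$ over all $x$. The log-sum inequality thus gives $\sum_xn_x\ln(n_x/n^*_x)\geq0$.

If $\phi_x=0$, then $K_x\geq0$ and the term contributes nothing to Eqs.~\eqref{eq:p2} and \eqref{eq:p3}, so we drop it. Otherwise $n_x=(a_x-b_x)/\tanh(\phi_x/2)$, and
\begin{align}
K_x&=(a_x-b_x)\phi_x\,G_{|\phi_x|}(\psi_x/\phi_x)\notag\\
&\geq(a_x-b_x)\phi_x\,G_F(\psi_x/\phi_x),
\end{align}
by Lemma~\ref{lem:G}, since $|\phi_x|\leq F$ and $(a_x-b_x)\phi_x>0$.

The weights $(a_x-b_x)\phi_x/\Sigma_Y$ sum to one by Eq.~\eqref{eq:p2}. The weighted mean of $\psi_x/\phi_x$ is $(l_Y+\cg)/\Sigma_Y$ by Eq.~\eqref{eq:p3}. Jensen's inequality for the convex function $G_F$ now gives Eq.~\eqref{eq:main}.
\end{proof}

If $\sC=1$, the argument of $G_F$ must be one, so that $\sigma_Y=2l_Y+\cg$. This recovers the result of Ref.~\cite{Hartich2016} at maximal capacity. To state the general consequence, we define
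\begin{equation}
\Phi_F(\eta):=
\begin{cases}
1&(0<\eta\leq1/2),\\[2pt]
\dfrac{\rho}{\rho+G_F(\rho)}&(1/2\leq\eta<1),
\end{cases}
\end{equation}
where $\rho=\eta/(1-\eta)$. By Lemma~\ref{lem:G}, $\Phi_F$ is strictly decreasing on $[1/2,1)$.

\begin{cor}\label{cor:main}
If $l_Y>0$, then $0<\eta_Y<1$ and
\begin{equation}
\sC\leq\Phi_F(\eta_Y).\label{eq:region}
\end{equation}
\end{cor}
\begin{proof}
If $\Sigma_Y=0$, then $a_x=b_x$ everywhere by Eq.~\eqref{eq:p2}, and $l_Y=0$. Hence $\Sigma_Y>0$ and $0<\eta_Y<1$. For $\eta_Y\leq1/2$, use $G_F\geq0$. For $\eta_Y\geq1/2$, we have $l_Y/\Sigma_Y=\eta_Y/(1-\eta_Y)\geq1$. Since $G_F$ increases on $[1,\infty)$, we may drop $\cg$ from Eq.~\eqref{eq:main}. Dividing by $l_Y$ gives the claim.
\end{proof}

We next show that inequality~\eqref{eq:region} is the only constraint, even in the most restrictive setting.

\begin{thm}[Tightness]\label{thm:tight}
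Let $F>0$, $0<\eta<1$, and $0<c\leq\Phi_F(\eta)$. There is a stationary jump process that satisfies Eq.~\eqref{eq:F} and has $\eta_Y=\eta$ and $\sC=c$. Its signal is an equilibrium two-state process without feedback.
\end{thm}
\begin{proof}
First let $\eta\geq1/2$ and $c=\Phi_F(\eta)$. We use a four-state model of the kind studied in Ref.~\cite{Barato2014}. Let $x,y=\pm1$, $\rho=\eta/(1-\eta)$, and $q:=1/(1+e^{\rho F})$. The signal flips at rate $\gamma$. The sensor flips at rate $k_+$ if $y\neq x$ and at rate $k_-$ if $y=x$, where
\begin{equation}
k_+=\frac{e^{F/2}}{q},\quad k_-=\frac{e^{-F/2}}{1-q},\quad \gamma=\frac{2\sinh(F/2)}{1-2q}.
\end{equation}
Since $\gamma(1-2q)=qk_+-(1-q)k_-$, the steady state has $p(x,-x)=q/2$ and $p(x,x)=(1-q)/2$.

On the link from $y=-1$ to $y'=1$, we find $a_x=e^{xF/2}/2$ and $b_x=e^{-xF/2}/2$. It follows that
\begin{equation}
A=B=n_x=n_x^*,\quad \phi_x=xF,\quad \psi_x=\rho\,\phi_x.
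\end{equation}
Thus $\cg=0$, $l_Y=\rho\Sigma_Y$, and every step in the proof of Theorem~\ref{thm:main} is an equality. This gives $\eta_Y=\eta$ and $\sC=\Phi_F(\eta)$.

For $\eta<1/2$, start from $\rho=1$. Add to the sensor an independent three-state ring with rates $ke^{\pm F/2}$ in the two directions. Its force is $F$. It leaves $l_Y$ and $\str$ unchanged and raises $\sigma_Y$ in proportion to $k$, so any $\eta<1/2$ is reached with $\sC=1$.

Finally, to lower $\sC$, add to the sensor a bit that flips in both directions at rate $k'(2+x)$. In the steady state this bit is uniform and independent of the other variables, and its force is zero. It leaves $l_Y$ and $\sigma_Y$ unchanged and raises $\str$ by a positive amount proportional to $k'$.
\end{proof}

Three limits of the boundary follow from Eq.~\eqref{eq:G}.

(i) For weak forces and $\eta\geq1/2$, it tends to $\Phi_0(\eta)=4\eta(1-\eta)$.

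(ii) At fixed $F$, we have $G_F''(1)=F/(2\sinh F)$. A capacity $\sC=1-\epsilon$ therefore implies
\begin{equation}
\eta_Y\leq\frac12+\frac12\sqrt{\frac{\sinh F}{F}\,\epsilon}+\mathcal{O}(\epsilon).
\end{equation}
At the other end of the curve, $\Phi_F(\eta)\to1-e^{-F}$ as $\eta\to1$.

(iii) At fixed $\eta>1/2$ and large $F$,
\begin{equation}
1-\Phi_F(\eta)=\frac{2\eta-1}{\eta}\,e^{-F}\left[1+\mathcal{O}(1/F)\right].\label{eq:largeF}
\end{equation}
The smallest force that allows $\sC=1-\epsilon$ at this efficiency is thus $\ln(1/\epsilon)+\mathcal{O}(1)$. If the force is unrestricted, the supremum of $\eta_Y$ is $1/2$ at $\sC=1$ but is $1$ at every $\sC<1$.

In a steady state, $F$ can be bounded from the rates alone. The stationary current is a sum of cycles along which all currents are positive (see, e.g., Ref.~\cite{Pietzonka}). The forces along such a cycle are positive. They add up to its affinity, which is the logarithm of the product of the forward rates divided by that of the backward rates. We may therefore take $F=\mathcal{A}$, the largest cycle affinity of the network, and obtain $\sC\leq\Phi_{\mathcal A}(\eta_Y)$. The four-state model has $\mathcal A=2F/(1-\eta)$, so the necessary affinity is also of order $\ln(1/\epsilon)$.

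We close this section with Langevin sensors, which obey the weak-force bound however strongly they are driven.

\begin{thm}[Trade-off for Langevin sensors]\label{thm:lang}
At any time at which $l_Y>0$, the ratio $\kappa:=l_Y/(\sigma_Y-\cg)$ satisfies $\eta_Y\leq\kappa<1$, and
\begin{equation}
\sC\leq4\kappa(1-\kappa)\leq\Phi_0(\eta_Y).\label{eq:lang}
\end{equation}
The first inequality is an equality if and only if $v$ is a constant multiple of $g-\overline g$.
\end{thm}
\begin{proof}
Put $\delta g:=g-\overline g$ and $\delta\nu:=\nu-\overline\nu$. Since $\overline v=0$, we have $\delta\nu=\delta g-v$, and both $\delta\nu$ and $v$ are orthogonal to $\overline\nu$. Equation~\eqref{eq:L1} then gives $l_Y=(\delta\nu,v)$ and
\begin{equation}
\sigma_Y-\cg=l_Y+\|\delta\nu\|^2=(\delta\nu,\delta g).\label{eq:dec}
\end{equation}
As $l_Y>0$ requires $\delta\nu\neq0$, we obtain $\eta_Y\leq\kappa<1$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:L2} give
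\begin{equation}
(\sigma_Y-\cg)^2\leq4\str\,(\sigma_Y-\cg-l_Y),
\end{equation}
with equality exactly when $\delta\nu$, and hence $v$, is proportional to $\delta g$. This is the first inequality. The second holds because $4\kappa(1-\kappa)$ is at most one and decreases for $\kappa\geq1/2$.
\end{proof}

The Cauchy--Schwarz step is the same as the one that bounds the learning rate by the Fisher information in Refs.~\cite{Otsubo,MSD}. What we add is the separation of $\cg$ and the elimination of the Fisher information in favor of the s-TE.

\section{Multi-step sensory capacity}\label{sec:multi}

Since $C_Y\geq\sC$, the bounds above do not constrain the m-SC directly. We connect the two capacities through the information that is lost when the past of the sensor is discarded,
\begin{equation}
\Delta_t:=I(X_t:Y_0^t|Y_t).
\end{equation}
It vanishes exactly when $y_t$ is a sufficient statistic, and $\Delta_0=0$.

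We consider a jump process whose rates are continuous in time, and we assume that the set of allowed transitions of $Y$ does not depend on $x$ or $t$. Let $\gamma_Y$ be an upper bound on the escape rates $\sum_{y'}w^x_{yy'}$. For positive numbers $h_x$ with $\sum_xp(x|y)h_x=1$, define
\begin{equation}
\mathcal{E}_y(h):=\sum_{x,x'}p(x|y)w^y_{xx'}\left[h_x\ln\frac{h_x}{h_{x'}}-h_x+h_{x'}\right].\label{eq:E}
\end{equation}
Each term is nonnegative. Let $\gamma_X\geq0$ be a constant such that, for all $t$, $y$, and $h$,
\begin{equation}
\mathcal{E}_y(h)\geq\gamma_X\sum_xp(x|y)h_x\ln h_x.\label{eq:LS}
\end{equation}

The constant $\gamma_X$ is a relaxation rate of the signal. If $w^y_{xx'}\geq c_{x'}$ for all $x\neq x'$ and all $y$, we may take $\gamma_X=\sum_{x'}c_{x'}$. Indeed, the average over $x$ of the bracket in Eq.~\eqref{eq:E} exceeds $\sum_xp(x|y)h_x\ln h_x$ by $h_{x'}-1-\ln h_{x'}\geq0$. More generally, in a steady state we may take $\gamma_X>0$ whenever the transitions of $X$ form a connected graph for each $y$. This follows from the logarithmic Sobolev inequality on finite graphs~\cite{Diaconis}, because the bracket is at least $(\sqrt{h_x}-\sqrt{h_{x'}})^2$.

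\begin{thm}[Distance from sufficiency]\label{thm:dist}
For all $t,\tau\geq0$,
\begin{gather}
0\leq\str-\mtr\leq\gamma_Y\Delta_t,\label{eq:d1}\\
\Delta_\tau+\gamma_X\int_0^\tau\Delta_t\,dt\leq\int_0^\tau(\mtr-l_Y)\,dt.\label{eq:d2}
\end{gather}
\end{thm}
\begin{proof}
Write $y$ for $y_t$, and put $\pi_x:=p(x_t=x|y_0^t)$, $h_x:=\pi_x/p(x|y)$, and $\hat w_{y'}:=\sum_x\pi_xw^x_{yy'}$. The average of $h_x$ over trajectories with a given endpoint $y$ is one. We have $\Delta_t=\langle\sum_x\pi_x\ln h_x\rangle$ and
\begin{equation}
\mtr=\Big\langle\sum_{x,y'}\pi_xw^x_{yy'}\ln\frac{w^x_{yy'}}{\hat w_{y'}}\Big\rangle.\label{eq:mT}
\end{equation}
Let $\varphi(h):=h\ln h-h+1$, which is convex and nonnegative. Subtracting Eq.~\eqref{eq:mT} from Eq.~\eqref{eq:sT} gives
\begin{align}
\str-\mtr&=\Big\langle\sum_{y'}\overline w_{yy'}\,\varphi(\hat w_{y'}/\overline w_{yy'})\Big\rangle\notag\\
&\leq\Big\langle\sum_{x,y'}p(x|y)w^x_{yy'}\varphi(h_x)\Big\rangle\notag\\
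&\leq\gamma_Y\Delta_t,
\end{align}
where the second line is Jensen's inequality. This proves Eq.~\eqref{eq:d1}.

For Eq.~\eqref{eq:d2}, we use an entropy balance of the filter, in the spirit of Refs.~\cite{Mitter,HorowitzSandberg}. The filtering equation~\cite{Bremaud} states that, between jumps of $Y$,
\begin{equation}
\dot\pi_x=\sum_{x'}(\pi_{x'}w^y_{x'x}-\pi_xw^y_{xx'})-\pi_x\sum_{y'}(w^x_{yy'}-\hat w_{y'}).\label{eq:filter}
\end{equation}
A jump to $y'$ occurs with intensity $\hat w_{y'}$ and replaces $\pi_x$ by $\pi_xw^x_{yy'}/\hat w_{y'}$. Under our assumptions $\pi_x$ stays positive.

Consider the mean rate of change of $\sum_x\pi_x\ln\pi_x$. The last term of Eq.~\eqref{eq:filter} contributes $-\langle\sum_{x,y'}\pi_x(w^x_{yy'}-\hat w_{y'})\ln\pi_x\rangle$. The jumps contribute the opposite of this amount plus $\mtr$. Hence
\begin{equation}
\frac{d}{dt}\Big\langle\sum_x\pi_x\ln\pi_x\Big\rangle=\mtr-\Big\langle\sum_{x,x'}\pi_xw^y_{xx'}\ln\frac{\pi_x}{\pi_{x'}}\Big\rangle.
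\end{equation}
The master equation gives
\begin{equation}
\frac{d}{dt}\langle\ln p(x|y)\rangle=l_Y-\Big\langle\sum_{x,x'}\pi_xw^y_{xx'}\ln\frac{p(x|y)}{p(x'|y)}\Big\rangle.
\end{equation}
We subtract the two equations. Since the terms $h_{x'}-h_x$ in Eq.~\eqref{eq:E} have zero mean, the result is
\begin{equation}
\dot\Delta_t=\mtr-l_Y-\langle\mathcal{E}_y(h)\rangle.\label{eq:balance}
\end{equation}
Equation~\eqref{eq:LS} gives $\langle\mathcal{E}_y(h)\rangle\geq\gamma_X\Delta_t$, and integration completes the proof.
\end{proof}

A maximal capacity at a single instant need not imply sufficiency outside a steady state~\cite{MS}. Over a time interval, however, the theorem of Ref.~\cite{MS} has a converse.

\begin{cor}
The following are equivalent: (a) $y_t$ is a sufficient statistic on $[0,\tau]$; (b) $\str=l_Y$ on $[0,\tau]$; (c) $\mtr=l_Y$ on $[0,\tau]$.
\end{cor}
\begin{proof}
That (a) implies (b) and (c) is the result of Ref.~\cite{MS}. Under (b) or (c), Eq.~\eqref{eq:d1} gives $\mtr\leq l_Y$. Equation~\eqref{eq:d2} with $\gamma_X=0$ then gives $\Delta_t=0$ for all $t\leq\tau$.
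\end{proof}

We can now extend the bound of one-half to $C_Y<1$.

\begin{cor}\label{cor:multi}
In a steady state with $l_Y>0$ and $\gamma_X>0$,
\begin{equation}
\frac{1}{C_Y}-1\geq\frac{\gamma_X}{\gamma_X+\gamma_Y}\left[\frac{1}{\Phi_F(\eta_Y)}-1\right].\label{eq:multi}
\end{equation}
\end{cor}
\begin{proof}
Equations~\eqref{eq:d1} and \eqref{eq:d2} give
\begin{equation}
\int_0^\tau(\str-l_Y)\,dt\leq\Big(1+\frac{\gamma_Y}{\gamma_X}\Big)\int_0^\tau(\mtr-l_Y)\,dt.
\end{equation}
In a steady state $\mtr$ converges, because conditioning on a longer past cannot increase it. Divide by $\tau l_Y$, let $\tau\to\infty$, and apply Corollary~\ref{cor:main}.
\end{proof}

The right-hand side of Eq.~\eqref{eq:multi} is positive whenever $\eta_Y>1/2$, but it is small for a slow signal. In view of Theorem~\ref{thm:lang}, one might expect Langevin sensors to obey a parameter-free bound on $C_Y$, such as the one in Eq.~\eqref{eq:knownlin}. The next theorem rules this out.

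\begin{thm}[No parameter-free trade-off for the m-SC]\label{thm:nogo}
Let $x_t=\pm1$ flip at rate $\gamma=e^{-2m^2}$, and let
\begin{equation}
\dot y_t=-y_t+mx_t+\xi_t,\quad D=1.\label{eq:tel}
\end{equation}
In the steady state, $C_Y\to1$ and $\eta_Y\to1$ as $m\to\infty$.
\end{thm}

The proof is given in Appendix~\ref{app:tel}. In this example the signal is in equilibrium, there is no feedback, and the sensor is linear. Theorem~\ref{thm:lang} forces $\sC\to0$, so the two capacities tend to opposite extremes.

With feedback, the same limits occur in linear systems with two variables. Appendix~\ref{app:lin} shows that the second relation in Eq.~\eqref{eq:knownlin} is reversed when the signal alone is unstable. That relation was derived in Ref.~\cite{Hartich2016} for a stable signal, and its statement for general linear systems in Ref.~\cite{MS} must exclude this case.

\section{Sensory adaptation}\label{sec:adapt}

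Matsumoto and Sagawa asked whether their model of {\it E. coli} chemotaxis obeys a trade-off between the s-SC and the efficiency during a transient (Appendix C of Ref.~\cite{MS}). Theorem~\ref{thm:lang} shows that it does. We now derive the exact form of the relation.

\subsection{Linear Langevin systems}

Consider
\begin{equation}
\begin{cases}
\dot x_t=a^{11}x_t+a^{12}y_t+b^1+\xi^X_t,\\
\dot y_t=a^{21}x_t+a^{22}y_t+b^2+\xi^Y_t,
\end{cases}\label{eq:lin}
\end{equation}
with independent white noises of intensities $2T^X$ and $2T^Y$. All coefficients may depend on time. Let the initial distribution be Gaussian, let $V$ be the covariance matrix at time $t$, and suppose that $l_Y>0$.

With $e:=x-\overline x$, we have $g-\overline g=a^{21}e$ and $v=T^YV^{12}e/\det V$. These are proportional, so equality holds in Theorem~\ref{thm:lang}. By Eq.~\eqref{eq:dec}, the constant of proportionality is $\kappa$. At every instant, therefore,
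\begin{gather}
\sC=4\kappa(1-\kappa),\quad \frac{1}{\eta_Y}=\frac1\kappa+\frac{\cg}{l_Y},\label{eq:exact}\\
\kappa=\frac{T^YV^{12}}{a^{21}\det V}.
\end{gather}
Let $\mu$ and $s$ be the mean and the standard deviation of $y_t$. The continuity equation for $p(y)$ gives $\overline\nu=\dot\mu+(y-\mu)\dot s/s$, and so
\begin{equation}
\cg=(\dot\mu^2+\dot s^2)/T^Y.
\end{equation}
In a steady state $\cg=0$, and Eq.~\eqref{eq:exact} reduces to the first relation in Eq.~\eqref{eq:knownlin}.

\subsection{Model of chemotaxis}

In the model used in Ref.~\cite{MS}, which goes back to Ref.~\cite{Tu}, the signal is the methylation level $m_t$ and the sensor is the kinase activity $a_t$:
\begin{equation}
\begin{cases}
\dot m_t=-a_t/\tau_M+\xi^M_t,\\
\dot a_t=-(a_t-\alpha m_t+\beta\lambda_t)/\tau_A+\xi^A_t.
\end{cases}
\end{equation}
Here $\lambda_t$ is the logarithm of the ligand concentration. For any time dependence of the ligand and of the noise intensities, Eq.~\eqref{eq:exact} gives
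\begin{equation}
\eta_A\leq\frac12\Big(1+\sqrt{1-\overline C_A}\Big)\label{eq:ecoli}
\end{equation}
whenever $l_A>0$. By Theorem~\ref{thm:lang}, this inequality remains true for a nonlinear response of the kinase and for non-Gaussian distributions. The conclusion of Ref.~\cite{MS} that a high s-SC is energetically costly thus does not depend on the linearization of the response, as long as the noise on the kinase is additive.

Suppose that only the ligand is varied, starting from the steady state. Then $V$ is constant, and so are $l_A$ and $\overline C_A$. The efficiency is
\begin{equation}
\frac{1}{\eta_A(t)}=\frac{1}{\eta_A^{\rm ss}}+\frac{1}{T^Al_A}\left(\frac{d\langle a_t\rangle}{dt}\right)^2,
\end{equation}
where $\eta_A^{\rm ss}$ is its steady-state value. In this case adaptation lowers the efficiency and leaves the s-SC unchanged.

\section{Conclusion}\label{sec:conc}

We have extended the implication~\eqref{eq:known} from exactly sufficient statistics to sensors of arbitrary capacity. For jump processes with forces bounded by $F$, the attainable region is exactly $\sC\leq\Phi_F(\eta_Y)$. Langevin sensors obey the same bound with $F=0$. Near-sufficiency, as measured by the s-SC, therefore limits the efficiency to about one-half for a sensor that moves diffusively. A sensor with discrete states can exceed this limit, and the force that it needs grows only logarithmically as $\sC\to1$.

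For the m-SC, we have obtained the trade-off~\eqref{eq:multi} and shown that no parameter-free bound keeps $C_Y$ and $\eta_Y$ from approaching one together. We do not know whether the prefactor in Eq.~\eqref{eq:multi} is optimal. The exact region at a fixed cycle affinity, rather than a fixed force, also remains to be determined.

\appendix

\section{A Langevin sensor with a two-state signal}\label{app:tel}

We prove Theorem~\ref{thm:nogo} by showing that $\sigma_Y$, $\mtr$, and $l_Y$ are all asymptotic to $2\gamma m^2$.

We begin with the entropy production. The stationary moments of Eq.~\eqref{eq:tel} are $\langle xy\rangle=m/(1+2\gamma)$ and $\langle y^2\rangle=1+m\langle xy\rangle$. With $g=mx-y$,
\begin{equation}
\sigma_Y=\langle g^2+\partial_yg\rangle=\frac{2\gamma m^2}{1+2\gamma}\leq2\gamma m^2.\label{eq:A1}
\end{equation}

We next bound the m-TE. The scaling $\gamma\ln(1/\gamma)$ is familiar from the filtering of slow Markov chains~\cite{Khasminskii}, but we need a bound that is explicit in $m$. Let $u_t$ be the mean of $x_t$ given the past of $Y$. Equation~\eqref{eq:L2} gives $\mtr=m^2\langle1-u^2\rangle/4$. The Wonham filter~\cite{Wonham} is the It\^o equation
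\begin{equation}
du=-2\gamma u\,dt+\frac{m}{\sqrt2}(1-u^2)\,dW,
\end{equation}
where $W$ is a Wiener process. Its stationary density on $(-1,1)$ is proportional to
\begin{equation}
(1-u^2)^{-2}\exp\left[-\frac{4\gamma}{m^2(1-u^2)}\right].
\end{equation}
For the two functions $f$ used below, integration by parts has no boundary terms and gives
\begin{equation}
2\gamma\langle uf(u)\rangle=\frac{m^2}{4}\langle(1-u^2)^2f'(u)\rangle.
\end{equation}
The choice $f=u/(1-u^2)$ yields $\langle u^2/(1-u^2)\rangle\leq m^2/(4\gamma)$. The choice $f=\frac12\ln[(1+u)/(1-u)]$ yields
\begin{align}
\mtr&=\gamma\Big\langle u\ln\frac{1+u}{1-u}\Big\rangle\leq\gamma\Big\langle\ln\frac{4}{1-u^2}\Big\rangle\notag\\
&\leq\gamma\ln\Big(4+\frac{m^2}{\gamma}\Big)=2\gamma m^2[1+o(1)],\label{eq:A2}
\end{align}
where the last inequality uses Jensen's inequality and the preceding bound.

It remains to bound the learning rate from below. Let $p_\pm(y):=p(y|x=\pm1)$. In the steady state, $l_Y$ equals the rate at which flips of $X$ reduce the mutual information. By the symmetry $p_-(y)=p_+(-y)$, this is
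\begin{equation}
l_Y=\gamma\int p_+(y)\ln\frac{p_+(y)}{p_-(y)}\,dy.
\end{equation}
For any event $E$, the data-processing inequality gives
\begin{equation}
l_Y\geq\gamma\left[p_+(E)\ln\frac{1}{p_-(E)}-\ln2\right].\label{eq:A3}
\end{equation}

We can write $y_t=\zeta+m\int_0^\infty e^{-s}x_{t-s}\,ds$, where $\zeta$ is a standard normal variable independent of the signal. For either value of $x_t$, the probability of a flip during $[t-\ln m,t]$ is at most $\gamma\ln m$. If there is no flip, then $|y_t-\zeta-mx_t|\leq2$. Take $E:=\{y>m-\sqrt m-2\}$. For large $m$, the Gaussian tail bound gives
\begin{align}
p_+(E)&\geq1-\gamma\ln m-e^{-m/2},\\
p_-(E)&\leq\gamma\ln m+e^{-(2m-\sqrt m-4)^2/2}.
\end{align}
With $\gamma=e^{-2m^2}$, Eq.~\eqref{eq:A3} becomes $l_Y\geq2\gamma m^2[1-o(1)]$. Together with Eqs.~\eqref{eq:A1} and \eqref{eq:A2} and the steady-state bounds $\eta_Y\leq1$ and $C_Y\leq1$~\cite{Hartich2016}, this proves the theorem.

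\section{Multi-step capacity of linear Langevin systems}\label{app:lin}

Consider the steady state of Eq.~\eqref{eq:lin} with constant coefficients and $l_Y>0$. Let $S$ be the variance of $x_t$ given $y_t$, and let $P\leq S$ be its variance given the whole past of $Y$. With $k:=(a^{21})^2/(4T^Y)$, Eq.~\eqref{eq:L2} gives $\str=kS$ and $\mtr=kP$.

The stationary Riccati equation of the Kalman filter is $a^{11}P+T^X=kP^2$. The dynamics of $X$ alone changes $S$ at the rate $2a^{11}S+2T^X$, and $l_Y$ balances the resulting growth of the conditional entropy $\frac12\ln(2\pi eS)$. Hence
\begin{equation}
\mtr=a^{11}+\frac{T^X}{P},\quad l_Y=a^{11}+\frac{T^X}{S}.\label{eq:B1}
\end{equation}
It follows that
\begin{equation}
\mtr(\mtr-a^{11})=\str(l_Y-a^{11})=kT^X,\label{eq:B2}
\end{equation}
and therefore
\begin{equation}
\mtr^2-l_Y\str=-a^{11}(\str-\mtr).
\end{equation}
Since $\sC=4\eta_Y(1-\eta_Y)$, the second relation in Eq.~\eqref{eq:knownlin} is equivalent to $\mtr^2\geq l_Y\str$. It thus holds for $a^{11}\leq0$ and is reversed for $a^{11}>0$. It is an equality for $a^{11}=0$, which includes the model of chemotaxis.

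For an explicit example, take $a^{11}=a^{21}=1$, $a^{22}=-n$, and $a^{12}=-(n+1)$ with $n>1$. The drift matrix has trace $1-n$ and determinant $1$, so the system is stable. Equations~\eqref{eq:B1} and \eqref{eq:B2} give $1\leq l_Y\leq\mtr$ and $\mtr\to1$ as $r:=T^X/T^Y\to0$. The entropy production is (Appendix A of Ref.~\cite{MS})
\begin{equation}
\sigma_Y=\frac{a^{21}(a^{12}-a^{21}r)}{a^{11}+a^{22}}=\frac{n+1+r}{n-1}.
\end{equation}
As $r\to0$, we obtain $C_Y\to1$ and $\eta_Y\to(n-1)/(n+1)$, which is arbitrarily close to one for large $n$.

\begin{thebibliography}{99}
\bibitem{Parrondo} J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. {\bf 11}, 131 (2015).
\bibitem{Allahverdyan} A. E. Allahverdyan, D. Janzing, and G. Mahler, J. Stat. Mech. P09011 (2009).
\bibitem{Hartich2014} D. Hartich, A. C. Barato, and U. Seifert, J. Stat. Mech. P02016 (2014).
\bibitem{HorowitzEsposito} J. M. Horowitz and M. Esposito, Phys. Rev. X {\bf 4}, 031015 (2014).
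\bibitem{Barato2014} A. C. Barato, D. Hartich, and U. Seifert, New J. Phys. {\bf 16}, 103024 (2014).
\bibitem{Hartich2016} D. Hartich, A. C. Barato, and U. Seifert, Phys. Rev. E {\bf 93}, 022116 (2016); arXiv:1509.02111.
\bibitem{HorowitzSandberg} J. M. Horowitz and H. Sandberg, New J. Phys. {\bf 16}, 125007 (2014).
\bibitem{MS} T. Matsumoto and T. Sagawa, Phys. Rev. E {\bf 97}, 042103 (2018); arXiv:1711.00264.
\bibitem{phd} D. Hartich, Ph.D. thesis, Universit\"at Stuttgart (2017), as quoted in Ref.~\cite{MS}.
\bibitem{Chetrite} R. Ch\'etrite, M. L. Rosinberg, T. Sagawa, and G. Tarjus, J. Stat. Mech. 114002 (2019); arXiv:1905.06216.
\bibitem{Otsubo} S. Otsubo, S. Ito, A. Dechant, and T. Sagawa, Phys. Rev. E {\bf 101}, 062106 (2020).
\bibitem{Tanogami} T. Tanogami, T. Van Vu, and K. Saito, Phys. Rev. Research {\bf 5}, 043280 (2023).
\bibitem{EffBounds} {\it Efficiency bounds for bipartite information-driven thermodynamic systems}, arXiv:2407.02848.
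\bibitem{MSD} K. Matsumoto, S.-i. Sasa, and A. Dechant, {\it Learning rate matrix and information-thermodynamic trade-off relation}, arXiv:2504.09981.
\bibitem{Esposito} M. Esposito, Phys. Rev. E {\bf 85}, 041125 (2012).
\bibitem{Schnakenberg} J. Schnakenberg, Rev. Mod. Phys. {\bf 48}, 571 (1976).
\bibitem{Ito2016} S. Ito, Sci. Rep. {\bf 6}, 36831 (2016).
\bibitem{Pietzonka} P. Pietzonka, A. C. Barato, and U. Seifert, J. Phys. A {\bf 49}, 34LT01 (2016); arXiv:1605.07542.
\bibitem{Diaconis} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. {\bf 6}, 695 (1996).
\bibitem{Mitter} S. K. Mitter and N. J. Newton, J. Stat. Phys. {\bf 118}, 145 (2005).
\bibitem{Bremaud} P. Br\'emaud, {\it Point Processes and Queues: Martingale Dynamics} (Springer, New York, 1981).
\bibitem{Tu} Y. Tu, T. S. Shimizu, and H. C. Berg, Proc. Natl. Acad. Sci. USA {\bf 105}, 14855 (2008).
\bibitem{Khasminskii} R. Khasminskii and O. Zeitouni, Stoch. Process. Appl. {\bf 63}, 1 (1996).
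\bibitem{Wonham} W. M. Wonham, J. SIAM Control Ser. A {\bf 2}, 347 (1965).
\end{thebibliography}

\end{document}
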